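\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
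\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{GCD and ABC inequalities with bounded error\\ for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over the function field of a complex curve. Gao proved GCD and abc inequalities for the rational points of $A$ with an error of $\varepsilon$ times the height. We show that the GCD height with respect to a subscheme of codimension at least 2 is bounded, except on the cosets which meet the subscheme in a divisor, and we give a sharp estimate on those cosets. We also prove an abc inequality with bounded error. Its truncation level is one if $A$ is isotrivial, and is bounded in terms of $\dim A$ in general. If no square of an elliptic curve is an isogeny factor of $A$, the exceptional cosets lie in a single proper closed subset.

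The proofs rest on the recent proof of the Zilber--Pink conjecture. We use it to describe the subvarieties of bounded degree which meet a section in many points. Multiplicities are controlled by jets and Betti leaves.
\end{abstract}

\tableofcontents

\section{Introduction}
The purpose of this article is to remove the $\varepsilon$ from the GCD and abc inequalities on abelian varieties over function fields. We state the results first. Earlier work is discussed in \S\ref{earlier}, and the height functions are defined in \S\ref{heights}.

Let $K$ be the function field of a smooth projective complex curve $B$. Let $A$ be an abelian variety over $K$, with an ample symmetric line bundle $L$ and N\'eron--Tate height $\hh=\hh_L$. Let $Y\subseteq A$ be a closed subscheme of codimension at least 2, let $D$ be a reduced effective divisor on $A$, and let $S\subseteq B(\CC)$ be finite. Gao \cite[Theorems 1.1 and 1.3]{Gao} proved that
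$$
h_Y(x)\leq\varepsilon\hh(x)+c,\qquad N^{(1)}_{D,S}(x)\geq(1-\varepsilon)h_D(x)-c
$$
for $x\in A(K)$ outside a proper closed subset. Both $c$ and this subset depend on $\varepsilon>0$.

By a \emph{coset} we mean a translate $C$ of an abelian subvariety of $A_{\ol K}$. Its degree is taken with respect to $L$. We call $C$
\begin{itemize}
\item \emph{$Y$-exceptional} if $C\nsubseteq Y$ and $Y$ contains a prime divisor of $C$;
\item \emph{$D$-exceptional} if $C\nsubseteq D$ and the divisor $D|_C$ is not reduced.
\end{itemize}
Let $\delta_Y(x)$ be the least degree of a $Y$-exceptional coset containing $x$, with $\delta_Y(x)=\infty$ if there is none. Define $\delta_D(x)$ in the same way.

\begin{theorem}[GCD with bounded error]\label{gcd}
There is a constant $c>0$ such that
$$
h_Y(x)\leq c\left(1+\frac{\hh(x)}{\delta_Y(x)}\right)
$$
for all $x\in(A\setminus Y)(K)$. In particular, $h_Y(x)\leq c$ if $x$ lies on no $Y$-exceptional coset.
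\end{theorem}

The points with $\delta_Y(x)\leq c/\varepsilon$ lie in a proper closed subset (see \S\ref{reductions}). So the theorem contains Gao's GCD inequality, with a constant independent of $\varepsilon$.

For the abc inequality, let $\rho$ be the codimension of the largest isotrivial abelian subvariety of $A_{\ol K}$, and put
$$
m=\binom{2\rho}{\rho}.
$$
Thus $m=1$ if $A$ is isotrivial. The divisor $D$ is not required to be isotrivial in this case.

\begin{theorem}[ABC with bounded error]\label{abc}
There is a constant $c>0$ such that
$$
N^{(m)}_{D,S}(x)\geq h_D(x)-c\left(1+\frac{\hh(x)}{\delta_D(x)}\right)
$$
for all $x\in(A\setminus D)(K)$.
\end{theorem}

\begin{corollary}\label{closed}
Suppose that no square of an elliptic curve is an isogeny factor of $A_{\ol K}$. Then there is a proper closed subset $Z\subseteq A_{\ol K}$ such that, for every finite extension $K'/K$,
$$
h_Y(x)=O_{K'}(1)\qquad\text{and}\qquad N^{(m)}_{D,S}(x)=h_D(x)+O_{K'}(1)
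$$
for all $x\in A(K')\setminus Z$. Here the functions are computed over $K'$.
\end{corollary}

\begin{example}
The terms $\hh/\delta$ are sharp, and the hypothesis of the corollary cannot be dropped. Let $B=E$ be an elliptic curve and let $P\in E(K)$ be the identity map. Take $A=E_K^2$, $Y=\{0\}$, $D=E\times0+0\times E$ and $L=\CO(D)$. For positive integers $l,p,q$ with $p,q$ coprime, the point $x=(lpP,lqP)$ satisfies
$$
h_Y(x)=h_D(x)-N^{(1)}_{D,\emptyset}(x)=l^2,\quad \hh(x)=l^2(p^2+q^2),\quad \delta_Y(x)=\delta_D(x)=p^2+q^2.
$$
The points with $l$ larger than any given bound are Zariski dense.
\end{example}

These results use one deep input, Pink's conjecture for abelian schemes, stated below as Theorem \ref{pink}. It follows from the Zilber--Pink conjecture for mixed Shimura varieties, whose proof appeared in the recent preprint \cite{O2}. We use that result as a black box. For isotrivial $A$, the Zilber--Pink conjecture for abelian varieties \cite{O1,BD22} is enough.

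We do not know whether Theorem \ref{abc} holds with truncation level one when $\rho>0$. For such $A$ it complements Gao's abc inequality and does not contain it.

We also need a local bound, whose proof does not use Theorem \ref{pink}.

\begin{proposition}\label{local}
For every closed subscheme $X\subseteq A$ there is a constant $c$ such that $\lambda_{X,b}(x)\leq c$ for all $b\in B(\CC)$ and all $x\in(A\setminus X)(K)$.
\end{proposition}

For divisors this is due to Buium \cite{Bu} when $A$ has trace zero, and to Noguchi--Winkelmann \cite{NW} in the constant case. It implies the form of Buium's conjecture proved in \cite[Proposition 1.4]{Gao}.

\subsection{Earlier GCD and ABC bounds}\label{earlier}
Ailon and Rudnick \cite{AR} showed that $\gcd(f^n-1,g^n-1)$ has bounded degree for multiplicatively independent nonconstant $f,g\in\CC[t]$. Silverman \cite{Si} conjectured an elliptic analogue. Ghioca--Hsia--Tucker \cite{GHT} and Barroero--Capuano--Turchet \cite{BCT} deduced results of this kind from theorems on unlikely intersections with curves. In these works $Y$ is a point and $x$ stays in a finitely generated group. In our setting $Y$ is arbitrary, and $A(K)$ need not be finitely generated.

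For constant $A$ and a constant point $Y$, Dolce and Zucconi \cite[Theorem 5.2]{DZ} recently improved Gao's bound to a power of $\log\hh(x)$, for $x$ whose image has genus at least 2. Their constants depend only on the genus of $B$. In \S\ref{complements} we obtain a bounded error with the same uniformity.

The $Y$-exceptional cosets occur in Yamanoi's work on holomorphic curves; see \cite[\S2.3]{DZ}. A term analogous to $\hh/\delta_Y$ occurs in the Corvaja--Zannier bound for multiplicatively dependent units \cite[Corollary 2.3]{CZ}. On elliptic surfaces, the tangencies of a section with torsion multisections were bounded in \cite{CDMZ,UU}. Tangencies of a fixed curve with varying subgroups are studied in \cite{Ot,BCO}.

\subsection{Height functions}\label{heights}
Let $\CA\to B$ be the N\'eron model of $A$, and regard points of $A(K)$ as sections. For a closed subscheme $X\subseteq A$ with schematic closure $\mathcal X\subseteq\CA$, and for $x\in(A\setminus X)(K)$, put
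$$
\lambda_{X,b}(x)=\ord_bx^*\mathcal X,\qquad h_X(x)=\sum_{b\in B(\CC)}\lambda_{X,b}(x),\qquad N^{(m)}_{X,S}(x)=\sum_{b\notin S}\min\{m,\lambda_{X,b}(x)\}.
$$
Using a projective model changes $\lambda_{X,b}$ at finitely many $b$, and by bounded amounts. Since $X$ is cut out by sections of a power of $L$, we have the trivial bound
\begin{equation}\label{trivial}
h_X(x)\leq c\,(1+\hh(x)).
\end{equation}
Varieties are irreducible. The letter $c$ denotes constants independent of the rational point.

\subsection{Ideas of the proof}
\noindent\textbf{Step 1: Removing multiplicities.} By Proposition \ref{local}, it suffices to count the points where a section meets $\CY$, or meets $\CD$ to order greater than $m$.\medskip

\noindent\textbf{Step 2: Finding a coset.} Suppose that sections $x_n$ have more and more such points. In an ultrapower of $\CC$, the Zariski closure of these points has a component $W$ of positive dimension. Each point gives a linear relation with the values of fixed generators of the Mordell--Weil group. The variety $W$ and the constant parts of the $x_n$ involve finitely many unknown parameters. We apply Pink's conjecture to many independent points of $W$ at once, which makes these parameters negligible. It follows that $W$ is a divisor in a coset through $x_n$.

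Adjoining generators as coordinates is a device of Pink \cite{Pi}; see also \cite{BCGT}. The use of powers to get uniformity is modelled on Zilber \cite{Zi} and Stoll \cite{St}.\medskip

\noindent\textbf{Step 3: High contact.} In the abc case, contact of order greater than $m$ spreads from the given points to a dense open subset of $W$, once $x_n$ is allowed to be translated by Betti leaves. A Wronskian argument shows that this forces $D$ to be non-reduced on the coset.\medskip

The tools for Steps 1 and 3 are in \S\ref{jets}, and Step 2 is carried out in \S\ref{unlikely}. The main theorems are proved in \S\ref{proofs}.

\section{Jets and Betti leaves}\label{jets}
Let $g=\dim A$ and let $A_0$ be the $K/\CC$-trace of $A$. We regard $(A_0)_K$ as an abelian subvariety of $A$. By the Lang--N\'eron theorem, there are $P_1,\dots,P_r\in A(K)$ such that every $x\in A(K)$ can be written as
$$
x=a+\nu_1P_1+\dots+\nu_rP_r,\qquad a\in A_0(\CC),\quad\nu_i\in\ZZ.
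$$

Let $J_k\to B$ be the commutative group scheme of $k$-jets of sections of $\CA$. Its fibre at a closed point $b$ has group of points $\CA(\CO_b/\mathfrak m_b^{k+1})$. A section $x$ has a jet $j_kx\colon B\to J_k$. The logarithm identifies $V_k=\ker(J_k\to\CA)$ with the vector bundle of $k$-jets of sections of $\Lie\CA$ with zero constant term.

\subsection{Boundedness of local heights}
We follow the jet method of Buium and Buium--Voloch \cite{Bu,BV}. For a closed or generic point $b$ of $B$, let $\Gamma_{k,b}\subseteq J_{k,b}$ be the Zariski closure of the group $\{j_kx(b):x\in A(K)\}$.

\begin{lemma}\label{stable}
For fixed $b$ and large $k$, the projection $\Gamma_{k+1,b}\to\Gamma_{k,b}$ is an isomorphism.
\end{lemma}
\begin{proof}
Work over an algebraic closure of the residue field. The projections are surjective and their kernels are vector groups, so it suffices to bound $\dim\Gamma_{k,b}$. Let $V=\ker(\Gamma_{k,b}\to\Gamma_{0,b})$. In the category of commutative algebraic groups we have an exact sequence
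$$
\Hom(\Gamma_{k,b},\Ga)\longrightarrow\Hom(V,\Ga)\longrightarrow\Ext^1(\Gamma_{0,b},\Ga).
$$
The closure of the jets of $A_0(\CC)$ is an abelian variety. Hence a homomorphism $\Gamma_{k,b}\to\Ga$ is determined by its values on the jets of the $P_i$, and the first space has dimension at most $r$. In characteristic zero, the dimension of the last space is that of the abelian part of $\Gamma_{0,b}$. Therefore $\dim V\leq r+g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
First fix a closed point $b$, and identify the groups $\Gamma_{k,b}$ for large $k$. The jets which factor through $\mathcal X$ form a decreasing sequence of closed subsets of this group. The sequence is stationary from some $k_0$ on. So $\lambda_{X,b}(x)>k_0$ implies $x\in X$.

It remains to find a uniform bound over some dense open subset of $B$. Let $\Gamma_k\subseteq J_k$ be the closure of the group attached to the generic point. By Lemma \ref{stable}, for some $k$ the map $\Gamma_{k+1}\to\Gamma_k$ is an isomorphism over a dense open subset, which we may assume has an \'etale coordinate $t$. We work over this subset.

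The total derivative maps functions on $J_k$ to functions on $J_{k+1}$. It maps the ideal of $\Gamma_k$ into that of $\Gamma_{k+1}$, because the jets of sections are dense in both. It therefore induces a derivation $\partial$ of $\CO_{\Gamma_k}$ with
$$
(\partial f)\circ j_kx=\frac{d}{dt}(f\circ j_kx)\qquad(x\in A(K)).
$$
Let $\CI$ be the ideal of the preimage of $\mathcal X$ in $\Gamma_k$. The ideals generated by $\CI,\partial\CI,\dots,\partial^e\CI$ are stationary from some $e$ on. If $\lambda_{X,b}(x)>e$, then all $\partial^i\CI$ vanish at $j_kx(b)$. Thus $x^*\CI$ vanishes to infinite order at $b$, and $x\in X$.
\end{proof}

\subsection{Betti leaves and their contact with a divisor}\label{betti}
From here to the end of \S\ref{unlikely} we assume that all endomorphisms of $A_{\ol K}$ are defined over $K$, and that $A_0$ is also the $\ol K/\CC$-trace. Both conditions hold after a finite extension of $K$. Then $\rho=g-\dim A_0$.

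We restrict $\CA$ to a dense open subset $U\subseteq B$ over which it is an abelian scheme. Abelian subvarieties $G,H$ of powers of $A$ extend to abelian subschemes $\CG,\CH$.

A (complex) \emph{Betti leaf} of $\CG$ is a local holomorphic section $\exp(\ell)$, where the section $\ell$ of $\Lie\CG$ is a linear combination of periods with constant complex coefficients. For example, the points of $A_0(\CC)$ are Betti leaves of $\CA$. The next lemma is a version of Manin's homomorphism.

\begin{lemma}\label{manin}
Fix $k$. After shrinking $U$, there are a vector bundle $Q$ on $U$ and an algebraic homomorphism $\mu\colon J_k\to Q$ with the following property. For every abelian subvariety $G\subseteq A$, a $k$-jet of a section of $\CG$ is killed by $\mu$ if and only if it is the jet of a Betti leaf of $\CG$.
\end{lemma}
\begin{proof}
The extension $J_k$ of $\CA$ by $V_k$ is a pushout of the universal vector extension $\CA^\natural$ along a linear map to $V_k$; see \cite{MM}. Shrink $U$ so that the cokernel $Q$ of this map is a vector bundle. We get a homomorphism $\mu\colon J_k\to Q$ whose kernel is the image of $\CA^\natural$.

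The periods of $\CA^\natural_b$ span its Lie algebra over $\CC$. So the kernel of $\mu$ in $J_{k,b}$ is the exponential of the complex span of the periods of $J_{k,b}$. These periods are the jets of the periods of $\CA$. This proves the assertion for $G=A$.

Now let $\exp(\ell)$ be a Betti leaf of $\CA$ whose jet at $b$ lies in $\CG$. After adding a period to $\ell$, the jet of $\ell$ lies in $\Lie\CG$. Apply to $\ell$ an idempotent of $\End(A)\otimes\QQ$ with image $G$. This gives a Betti leaf of $\CG$ with the same jet.
\end{proof}

For elliptic surfaces, the following lemma corresponds to the observation of Ulmer--Voloch \cite{UV} that contact of order three with a complex Betti leaf is unlikely.

\begin{lemma}\label{contact}
Let $G\subseteq A$ be an abelian subvariety and let $W\subseteq\CG$ be a prime divisor dominating $U$. Consider the points of $W$ at which some Betti leaf of $\CG$ meets $W$ to a finite order greater than $m$. This set contains no dense Zariski open subset of $W$.
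\end{lemma}
\begin{proof}
Let $d=\dim G$. Up to isogeny, $G$ is the product of a constant abelian variety and one of dimension $\rho'\leq\rho$. Over a small disc $\Delta\subseteq U$ with coordinate $t$, the Betti leaves are therefore
$$
\beta_v(t)=\exp(\Pi(t)v),\qquad v\in\CC^{2d},
$$
where the $d\times2d$ matrix $\Pi$ is block diagonal, with a constant block and a block of size $\rho'\times2\rho'$. The $d\times d$ minors of $\Pi$ span a space $\mathcal P$ of functions of dimension at most $\binom{2\rho'}{\rho'}\leq m$. Choose $\Delta$ so that the Wronskian of a basis of $\mathcal P$ has no zero. Then the zeros of any nonzero element of $\mathcal P$ have order at most $m-1$.

Suppose that the lemma is false. For each integer $e>m$, the pairs $(s,v)$ such that $\beta_v$ meets $W$ to order exactly $e$ at $s$ form a locally closed analytic subset of $\Delta\times\CC^{2d}$. The images of these countably many sets cover a nonempty open subset of $W$. By Sard's theorem, one of them has a local holomorphic section $y\mapsto(s(y),v(y))$ over an open subset $W'$ of the smooth locus of $W$. Consider
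$$
\Phi\colon\Delta\times W'\longrightarrow\CG,\qquad \Phi(t,y)=\beta_{v(y)}(t).
$$
Both sides have dimension $d+1$, and $\Phi$ maps the hypersurface $t=s(y)$ isomorphically onto $W'$. A local equation of $W$ pulls back to $(t-s(y))^e$ times a unit. Hence, near this hypersurface, the Jacobian of $\Phi$ is $(t-s(y))^{e-1}$ times a unit.

In exponential coordinates the Jacobian is $\det(\Pi(t)\,\partial v/\partial y)$. For fixed $y$ this function lies in $\mathcal P$, by the Cauchy--Binet formula. So $e-1\leq m-1$, a contradiction.
\end{proof}

\section{Unlikely intersections with a sequence of sections}\label{unlikely}
\subsection{Pink's conjecture in an ultrapower}
\begin{theorem}[Pink's conjecture for sections]\label{pink}
Let $\mathcal M\to T$ be an abelian scheme over a smooth complex variety, and let $w$ be a section whose multiples are Zariski dense in $\mathcal M$. Then the points $t\in T(\CC)$ such that $w(t)$ lies in an algebraic subgroup of $\mathcal M_t$ of codimension greater than $\dim T$ are not Zariski dense in $T$.
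\end{theorem}

This is \cite[Conjecture 6.1]{Pi} for the subvariety $w(T)$. By \cite[Theorem 6.3]{Pi}, it follows from the Zilber--Pink conjecture for mixed Shimura varieties, proved in \cite{O2}. For the passage from $\ol\QQ$ to $\CC$ in that conjecture, see \cite{BD25,DO}.

Fix a non-principal ultrafilter on the positive integers. ``Almost all $n$'' will mean all $n$ in some member of it. Let $\Omega$ be the corresponding ultrapower of $\CC$, an algebraically closed field. We use two standard facts.

First, any finite collection of varieties and morphisms over $\Omega$ is defined over a finitely generated $\CC$-algebra $R\subseteq\Omega$. The inclusion of $R$ is represented by complex points $t_n$ of $\operatorname{Spec}R$, almost all of which avoid any given proper closed subset. We write $W_n$ for the fibre at $t_n$ of an object $W$. Constructible properties, such as dimension, geometric irreducibility and inclusions, hold for $W$ if and only if they hold for almost all $W_n$.

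Second, let $\Sigma$ be an ultraproduct of subsets $\Sigma_n\subseteq W_n(\CC)$, and suppose that $\Sigma$ is Zariski dense in the variety $W$. By countable saturation, $\Sigma$ is not covered by countably many proper closed subsets. So it contains a generic point of $W$ over any countable field of definition.

For a point $w$ of an abelian variety over $\Omega$, let $\langle w\rangle$ be the Zariski closure of $\ZZ w$.

\begin{lemma}\label{ultra}
Let $M$ be an abelian variety over $\Omega$ and let $w\in M(\Omega)$, both defined over a field of transcendence degree at most $\tau$ over $\CC$. Let $H\subseteq\langle w\rangle$ be an abelian subvariety. Let $\psi_n$ be homomorphisms from $M_n$ to complex abelian varieties with $\psi_n(w_n)=0$. Then $\dim\psi_n(H_n)\leq\tau$ for almost all $n$.
\end{lemma}
\begin{proof}
Replace $w$ by a multiple so that $\langle w\rangle$ is connected. We may then assume $H=M=\langle w\rangle$. Spread $(M,w)$ out over a smooth variety $T=\operatorname{Spec}R$ with $\dim T\leq\tau$. The subgroup $\ker\psi_n$ contains $w(t_n)$ and has codimension $\dim\psi_n(M_n)$. Now apply Theorem \ref{pink}.
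\end{proof}

\subsection{Independent points}
Let $F\subseteq\Omega$ be an algebraically closed subfield. For an abelian variety $M$ over $\Omega$, let $\Lambda_F(M)$ be the group of $z\in M(\Omega)$ such that $Nz=\alpha(u)$ for some $N\geq1$, some abelian variety $M'$ over $F$, some $u\in M'(F)$ and some homomorphism $\alpha\colon M'_\Omega\to M$.

The assignment $M\mapsto M(\Omega)/\Lambda_F(M)$ is an additive functor to $\QQ$-vector spaces. It is exact by Poincar\'e reducibility. So for each $z\in M(\Omega)$ there is a smallest abelian subvariety $H_F(z)$ with $z\in H_F(z)+\Lambda_F(M)$. A homomorphism maps $z$ into $\Lambda_F$ if and only if it kills $H_F(z)$.

\begin{lemma}\label{independent}
Let $F_1,\dots,F_l\subseteq\Omega$ be algebraically closed extensions of $F$ which are algebraically independent over $F$. Let $M_i$ be an abelian variety over $F_i$ and let $z_i\in M_i(F_i)$. Let $M_0$ be an abelian variety over $F$ and let $z_0\in M_0(F)$. Then
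$$
\langle(z_0,z_1,\dots,z_l)\rangle\ \supseteq\ 0\times H_F(z_1)\times\dots\times H_F(z_l).
$$
\end{lemma}
\begin{proof}
Write the quotient map by the left hand side as $\sum\psi_j$, with $\psi_j$ defined on $M_j$. Fix $i\geq1$, and let $F'$ be the algebraic closure of the compositum of $F$ and the other $F_j$. The point $\psi_i(z_i)=-\sum_{j\neq i}\psi_j(z_j)$ lies in $\Lambda_{F'}$, so $\psi_i$ kills $H'=H_{F'}(z_i)$. It suffices to show that $H_F(z_i)\subseteq H'$.

The abelian subvariety $H'$ is defined over $F_i$. The image $z$ of $z_i$ in $M_i/H'$ satisfies a relation $Nz=\alpha(u)$, with $(M',u)$ defined over $F'$. Spread $(M',u)$ out over an $F$-variety $T$ whose function field lies in $F'$. The fields $F'$ and $F_i$ are linearly disjoint over $F$. Hence $\alpha$ and the relation spread out over an $F_i$-variety $T'$ dominating $T_{F_i}$. As $T(F)$ is dense in $T_{F_i}$, some point of $T'(F_i)$ lies over $T(F)$. Specializing at that point gives $z\in\Lambda_F(M_i/H')$, as required.
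\end{proof}

\subsection{Subvarieties which meet the sections in many points}
Write $P=(P_1,\dots,P_r)$. For each $x\in A(K)$ choose an expression $x=a+\sum\nu_iP_i$, and define
$$
\theta_x\colon A^r\times A\longrightarrow A,\qquad(p,y)\longmapsto y-\sum\nu_ip_i.
$$
Then $\theta_x(P(b),y)=y-x(b)+a$ for $y\in\CA_b$.

\begin{lemma}\label{coset}
Let $W\subseteq\CA$ be a closed subvariety which meets $x(U)$. Suppose that there are an abelian subvariety $H\subseteq A^{r+1}$, an integer $N\geq1$ and a point $u\in A_0^{r+1}(\CC)$ such that
\begin{equation}\label{star}
N\cdot(P(b),y)-u\in\CH_b\qquad\text{for all }b\in U,\ y\in W_b.
\end{equation}
Then $W\subseteq x+\CG$, where $G=\theta_x(H)$.
\end{lemma}
\begin{proof}
Applying $\theta_x$ gives $N(y-x(b))+a'\in\CG_b$, where $a'=Na-\theta_x(u)\in A_0(\CC)$. A point of $W\cap x(U)$ shows that $a'\in\CG_b$ for one $b$. The kernel of $A_0\times U\to\CA/\CG$ is constant, since it is determined by the induced map of local systems of first homology groups. So $a'\in\CG_b$ for all $b$.

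Thus $y\mapsto y-x(b)$ maps $W$ into the $N$-torsion of $\CA/\CG$, which is finite \'etale over $U$. The image is connected and meets the zero section, so it lies in the zero section.
\end{proof}

\begin{proposition}\label{key}
Let $x_n\in A(K)$, let $\Sigma_n\subseteq x_n(U)$, and let $\Sigma\subseteq\CA(\Omega)$ be the ultraproduct of the $\Sigma_n$. Let $W\subseteq\CA_\Omega$ be a closed subvariety of positive dimension in which $\Sigma\cap W$ is Zariski dense. Then $W$ dominates $U_\Omega$. Moreover, there are a constant $c$ and abelian subvarieties $G'\subseteq G_n\subseteq A$, with $G'$ independent of $n$, such that for almost all $n$:
\begin{enumerate}
\item[\rm(1)] $W_n$ is contained in $x_n+\CG_n$, with codimension at most $1$;
\item[\rm(2)] either $G_n=G'$, or $G_n/G'$ is an elliptic curve and
$$
\#(W_n\cap x_n(U))\leq c\left(1+\frac{\hh(x_n)}{\deg G_n}\right).
$$
\end{enumerate}
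\end{proposition}
\begin{proof}
The map $\Sigma\to U(\Omega)$ is injective, so $W$ dominates $U_\Omega$. Let $a_n$ be the constant term in the chosen expression of $x_n$. Put $a=(a_n)\in A_0(\Omega)$ and $\theta_n=\theta_{x_n}$.

Choose an algebraically closed field $F_0\subseteq\CC$, of finite transcendence degree over $\QQ$, over which $U$, $\CA$, the endomorphisms of $\CA$, the inclusion of $A_0$ and $P$ are defined. Choose an algebraically closed field $F$ with $F_0\subseteq F\subseteq\Omega$, also of finite transcendence degree, over which $W$ and $a$ are defined.

By saturation there are points $y_1,y_2,\ldots\in\Sigma\cap W$ such that $y_i$ is generic in $W$ over $F(y_1,\dots,y_{i-1})$. Let $b_i\in U(\Omega)$ be the image of $y_i$, and put $z_i=(P(b_i),y_i)$. Since $b_1$ is generic over $F_0$, we have $H_F(z_1)=\CH_{b_1}$ for an abelian subvariety $H\subseteq A^{r+1}$. The points $y_i$ are conjugate over $F$, so $H_F(z_i)=\CH_{b_i}$ for every $i$. Set $G_n=\theta_n(H)$.

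Fix $l>\trdeg(F/\QQ)$, and let $w=(a,z_1,\dots,z_l)$. By Lemma \ref{independent}, $\langle w\rangle$ contains $0\times\prod\CH_{b_i}$. For almost all $n$, the point $w_n$ is killed by the homomorphism
$$
(a',z'_1,\dots,z'_l)\longmapsto(\theta_n(z'_1)-a',\dots,\theta_n(z'_l)-a').
$$
Lemma \ref{ultra} gives $l\dim G_n\leq l\dim W+\trdeg(F/\QQ)$. By the choice of $l$,
\begin{equation}\label{dimension}
\dim G_n\leq\dim W\qquad\text{for almost all }n.
\end{equation}

The trace commutes with extension of the field of constants; see \cite{Co}. Hence every element of $\Lambda_F(\CA^{r+1}_{b_1})$ has a positive multiple in $A_0^{r+1}(F)$. So $Nz_1-u\in\CH_{b_1}$ for some $N\geq1$ and $u\in A_0^{r+1}(F)$. Since $y_1$ is generic, this relation holds on all of $W$. Therefore $W_n$ satisfies \eqref{star}, with $u_n$ in place of $u$, for almost all $n$. Lemma \ref{coset} and \eqref{dimension} now give (1).

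For (2), let $G'$ be the identity component of $H\cap(0\times A)$. It is contained in $G_n$. By \eqref{star}, each fibre of $W_n$ lies in finitely many translates of $\CG'_b$. Thus
$$
\dim W-1\leq\dim G'\leq\dim G_n\leq\dim W.
$$
We may assume that $E_n=G_n/G'$ is an elliptic curve. Let $q\colon A\to A/G'$ be the quotient map. The image of $H$ in $A^r\times A/G'$ projects to $A^r$ with finite kernel. So there are $N'\geq1$ and a homomorphism $\phi\colon A^r\to A/G'$ with $N'q(y)=\phi(p)$ for $(p,y)\in H$. Then \eqref{star} gives
$$
NN'q(y)=\gamma_n(b)\qquad(y\in W_{n,b}),
$$
where $\gamma_n\in(A/G')(K)$ is the sum of $N\phi(P)$ and a constant section. Put $s_n=NN'q(x_n)-\gamma_n$. This point lies in $E_n(K)$ by (1), and it vanishes at every $b$ with $x_n(b)\in W_n$.

If $s_n=0$, the last paragraph of the proof of Lemma \ref{coset} shows that $W_n\subseteq x_n+\CG'$. In that case we replace $G_n$ by $G'$.

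Suppose that $s_n\neq0$, and fix an ample symmetric line bundle $L'$ on $A/G'$. By \cite{LOZ}, an abelian variety has finitely many abelian subvarieties up to isomorphism. So on the curves $E_n$, the Weil height and the N\'eron--Tate height of the divisor $(0)$ differ by an amount bounded independently of $n$. Therefore
$$
\#(W_n\cap x_n(U))\leq\hh_{(0)}(s_n)+c=\frac{\hh_{L'}(s_n)}{L'\cdot E_n}+c.
$$
The N\'eron--Tate height of $\gamma_n$ does not depend on $n$, so $\hh_{L'}(s_n)\leq c(1+\hh(x_n))$. Finally, $q_*(L^{\dim G'+1})$ is a fixed divisor class on $A/G'$, and the projection formula gives
$$
\deg G_n=q_*(L^{\dim G'+1})\cdot E_n\leq c\,(L'\cdot E_n).
$$
These three estimates prove (2).
\end{proof}

\section{Height inequalities with bounded error}\label{proofs}
\subsection{Basic reductions}\label{reductions}
We treat the two theorems together. In the \emph{GCD case}, for $x\notin Y$, put
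$$
\eta(x)=h_Y(x),\qquad\Sigma(x)=\{x(b):b\in U,\ \lambda_{Y,b}(x)>0\},\qquad\delta=\delta_Y.
$$
In the \emph{abc case}, for $x\notin D$, put
$$
\eta(x)=h_D(x)-N^{(m)}_{D,S}(x),\qquad\Sigma(x)=\{x(b):b\in U,\ \lambda_{D,b}(x)>m\},\qquad\delta=\delta_D.
$$
``Exceptional'' will mean $Y$-exceptional or $D$-exceptional accordingly. By Proposition \ref{local},
\begin{equation}\label{count}
\eta(x)\leq c\,(1+\#\Sigma(x)).
\end{equation}
So Theorems \ref{gcd} and \ref{abc} follow from the estimate
\begin{equation}\label{goal}
\#\Sigma(x)\leq c\,(1+\hh(x)/\delta(x)).
\end{equation}

Shrinking $U$ changes $\#\Sigma(x)$ by a bounded amount. A finite extension of $K$ does not decrease $\#\Sigma(x)$, multiplies $\hh$ by its degree, and leaves $m$ and $\delta$ unchanged. We may therefore make the assumptions of \S\ref{betti}. In the abc case we also fix an integer $k>m$ which bounds all the $\lambda_{D,b}(x)$, and we shrink $U$ so that Lemma \ref{manin} applies to this $k$.

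Let $G\subseteq A$ be an abelian subvariety. Over a dense open subset of $A/G$, the geometric fibres of $A\to A/G$ meet $Y$ in codimension at least 2, and meet $D$ in a reduced divisor (possibly empty). Hence all exceptional translates of $G$, over any extension field, lie in a proper closed subset $Z_G\subseteq A$. There are finitely many $G$ of bounded degree. So the points with $\delta(x)$ below a given bound are not Zariski dense.

\subsection{The cosets are exceptional}
\begin{proposition}\label{exceptional}
In Proposition \ref{key}, suppose that $x_n\notin Y$, respectively $x_n\notin D$, and that $\Sigma_n=\Sigma(x_n)$. Then the coset $x_n+G_n$ is exceptional for almost all $n$.
\end{proposition}
\begin{proof}
The variety $W_n$ lies in $\CY$, respectively $\CD$, and the section $x_n$ does not. So $W_n$ is a prime divisor of $x_n+\CG_n$ which dominates $U$. This settles the GCD case.

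In the abc case we must show that $W_n$ has multiplicity at least 2 in the restriction of $\CD$ to $x_n+\CG_n$. Write $x_n=a_n+\sum\nu_{n,i}P_i$. Choose $\pi_n\in\End(A)$ whose kernel has identity component $G_n$. Let $T_n$ be the set of points $y\in W_{n,b}$, $b\in U$, for which there are jets $j,j'\in J_{k,b}$ with constant term $y$ such that:
\begin{enumerate}
\item[(a)] $j'$ factors through $W_n$, and $\pi_n(j-j')=0$ in $V_{k,b}$;
\item[(b)] $\mu(j)=\sum\nu_{n,i}\,\mu(j_kP_i(b))$;
\item[(c)] $j$ meets $\CD$ to an order $e$ with $m<e\leq k$.
\end{enumerate}
The action of $\pi_n$ on $V_k$ is a linear combination of the actions of a fixed basis of $\End(A)$. Thus, apart from $W_n$, these conditions involve $n$ only through finitely many scalar coefficients. The same conditions over $\Omega$ define a constructible subset $T\subseteq W$ with fibres $T_n$.

The right hand side of (b) is $\mu(j_kx_n(b))$, because $a_n$ is a Betti leaf. Hence $T_n$ contains every point $x_n(b)\in\Sigma_n\cap W_n$ at which $W_n\to U$ is smooth. Indeed, take $j=j_kx_n(b)$, and take for $j'$ the jet of a local section of $W_n$ through that point. It follows that $T$ is dense in $W$. So $T_n$ contains a dense open subset of $W_n$ for almost all $n$.

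Let $y\in T_n$. By (a) and the inclusion $W_n\subseteq x_n+\CG_n$, the jet $j-j_kx_n(b)$ lies in $\CG_n$. By (b) and Lemma \ref{manin}, it is the jet of a Betti leaf $\beta$ of $\CG_n$. By (c), the local section $x_n+\beta$ meets $\CD$ at $y$ to a finite order greater than $m$.

If $W_n$ had multiplicity one, then for general $y$ this would be the order to which $\beta$ meets the prime divisor $W_n-x_n$ of $\CG_n$. That contradicts Lemma \ref{contact}.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorems \ref{gcd} and \ref{abc}]
If \eqref{goal} fails, there are points $x_n$ with
\begin{equation}\label{contrary}
\#\Sigma(x_n)>n\,(1+\hh(x_n)/\delta(x_n)).
\end{equation}
Let $\Sigma$ be the ultraproduct of the sets $\Sigma(x_n)$. Its Zariski closure has finitely many components $W$, and for almost all $n$ the corresponding $W_n$ cover $\Sigma(x_n)$. A component of dimension zero accounts for one point. To each other component we apply Propositions \ref{key} and \ref{exceptional}, which give $\delta(x_n)\leq\deg G_n$.

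Suppose that some component has $G_n=G'$ for almost all $n$. Then $\delta(x_n)$ is bounded for those $n$, and \eqref{contrary} contradicts \eqref{trivial}. Otherwise, by Proposition \ref{key}(2), each component accounts for at most $c(1+\hh(x_n)/\delta(x_n))$ points for almost all $n$. This also contradicts \eqref{contrary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
By the two theorems, it suffices to show in each case that the exceptional cosets lie in a proper closed subset. This is a statement over $\ol K$, which is isomorphic to $\CC$ as an abstract field. So we may assume that $A$, $Y$, $D$ and the cosets are defined over $\CC$.

As in \cite[\S4.6]{Gao}, we test the cosets with an auxiliary curve. Choose a smooth projective curve $B$ and a map $\iota\colon B\to A$ whose image contains $0$ and generates $A$. We use the notation of \S\ref{reductions} for the constant abelian variety over $K=\CC(B)$, with $m=1$ and $S=\emptyset$.

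Enumerate the abelian subvarieties of $A$. Let $Z^{(n)}$ be the union of $Y$, respectively $D$, and the sets $Z_G$ for the first $n$ of them. We claim that $\eta$ is bounded on $(A\setminus Z^{(n)})(K)$ for some $n$. If not, choose $x_n\notin Z^{(n)}$ with $\eta(x_n)>n$. By \eqref{count}, the ultraproduct $\Sigma$ is infinite, so its closure has a component of positive dimension. We obtain exceptional cosets $x_n+G_n$ with $\dim(G_n/G')\leq1$. By the hypothesis on $A$, distinct elliptic subgroups of $A/G'$ are not isogenous, so there are only finitely many of them. Hence $G_n$ is a fixed $G$ for almost all $n$. Then $x_n\in Z_G\subseteq Z^{(n)}$ for some $n$, a contradiction. This proves the claim.

Let $Z=Z^{(n)}$ be as in the claim. Suppose that an exceptional coset $C=a+G$ is not contained in $Z$. We may take $a\notin Z$. Let $V$ be a prime divisor of $C$ with $V\subseteq Y$, respectively $2V\leq D|_C$. Choose a surjective homomorphism $\pi\colon A\to G$. For $l\geq1$, the map $f_l=a+l\pi\iota\colon B\to C$ passes through $a$, so it is a point of $(A\setminus Z)(K)$. In both cases
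$$
\eta(f_l)\geq\deg f_l^*V=l^2\deg f_1^*V.
$$
The divisor $V$ is the pullback of an ample divisor on a nonzero quotient of $C$, and $\pi\iota(B)$ generates $G$. So $\deg f_1^*V>0$, and $\eta(f_l)$ is unbounded. This contradicts the claim.
\end{proof}

\subsection{Complements}\label{complements}
On a finitely generated group, Theorem \ref{gcd} takes the stronger form of the Ailon--Rudnick theorem.

\begin{theorem}
Let $\Gamma\subseteq A(K)$ be a finitely generated subgroup. There is an effective divisor $R$ on $B$ such that $x^*\CY\leq R$ for all $x\in\Gamma\setminus Y$ with $\delta_Y(x)=\infty$.
\end{theorem}
\begin{proof}
By Proposition \ref{local}, it suffices to show that the supports of these divisors lie in one finite set. We may make the assumptions of \S\ref{betti}. We include generators of $\Gamma$ among the $P_i$, and express the points of $\Gamma$ with constant term zero.

Suppose that $y_n=x_n(b_n)\in\CY$, with $x_n$ as in the statement and with distinct $b_n\in U$. The point $y=(y_n)$ is generic over $\CC$ in a complex subvariety $W\subseteq\CY$ which dominates $U$. Put $b=(b_n)$ and $z=(P(b),y)$. The identity component of $\langle z\rangle$ is $\CH_b$ for some $H\subseteq A^{r+1}$, and $W$ satisfies \eqref{star} with $u=0$. Let $G_n=\theta_{x_n}(H)$. For almost all $n$, Lemma \ref{ultra} gives $\dim G_n\leq\dim W$, and Lemma \ref{coset} gives $W\subseteq x_n+\CG_n$. So $x_n+G_n$ is $Y$-exceptional, a contradiction.
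\end{proof}

Finally, we remove the logarithmic factors from \cite[Theorems A and 5.2]{DZ}. The argument is close to Stoll's deduction of uniform Mordell--Lang bounds from Pink's conjecture \cite{St}.

\begin{theorem}
Let $X$ be a smooth projective complex curve of genus $\gamma$. Let $f$ be a morphism from $X$ to a complex abelian variety whose image is a curve of geometric genus at least $2$. Then the fibres of $f$ have length bounded in terms of $\gamma$ alone. In particular, the multiplicities and the local delta invariants of an integral curve in a complex abelian variety are bounded in terms of its geometric genus.
\end{theorem}
\begin{proof}
Some invariant differential pulls back to a nonzero differential on $X$. So the length of a fibre exceeds its cardinality by at most $2\gamma-2$, and it suffices to bound the cardinality.

Suppose that $f_n\colon X_n\to A_n$ are such maps with $\#f_n^{-1}(0)>n$. Embed $X_n$ in its Jacobian $M_n$ using a point of this fibre. Then $f_n$ extends to a homomorphism $\psi_n$ with $\dim\psi_n(M_n)\geq2$. Since the genus is fixed, the pairs $X_n\subseteq M_n$ define a curve in its Jacobian $X\subseteq M$ over $\Omega$. Let $F$ be an algebraically closed field of definition, of finite transcendence degree over $\QQ$.

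The ultraproduct of the fibres is infinite. So for any $l$ it contains independent generic points $z_1,\dots,z_l$ of $X$ over $F$. The group $\langle(z_1,\dots,z_l)\rangle$ is defined over $F$. It therefore contains $X^l$, and equals $M^l$. Lemma \ref{ultra} gives $2l\leq l+\trdeg(F/\QQ)$, which is false for large $l$.

For the last assertion, a curve of geometric genus one in an abelian variety is smooth. In higher genus, apply the first assertion to the normalization. The delta invariant is bounded in terms of the genus and the multiplicity by \cite[Proposition 2.6]{DZ}.
\end{proof}

\end{document}
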